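\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}{\bf On the flatness of the universal module of $p$-adic spherical Hecke algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

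\begin{abstract}
Let $G$ be a split reductive group with connected center over a local field $F$ with residue field $\Fq$ of characteristic $p$. Let $K$ be hyperspecial and let $V$ be an irreducible $\overline{\mathbb F}_p[K]$-module. Grosse-Kl\"onne gave a local criterion which is sufficient for the freeness of $\ind_K^GV$ over its Hecke algebra (with fixed central character), and verified it for $F=\Qp$ and weights in the closed bottom alcove. We prove that this criterion is also necessary, even for flatness, and we evaluate it. For trivial $V$, freeness holds over every $F$ if $p\ge h-1$, where $h$ is the Coxeter number, or if $q$ is large. Over $\Qp$ we find the exact range of primes in every Dynkin type. For ${\rm GL}_n(\Qp)$ the module is flat precisely for the weights in the closed bottom alcove. For generic weights of a simple group of rank at least two it is flat precisely when $F$ is unramified over $\Qp$ and the weight lies in the bottom alcove. As an application we obtain invariant norms on unramified principal series over arbitrary local fields.
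\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field of any characteristic, with valuation ring $\OO$, uniformizer $\varpi$ and residue field $\Fq$, where $q=p^f$. We call $F$ \emph{unramified} if it is an unramified extension of $\Qp$, and \emph{ramified} in all other cases. We write $k=\overline{\mathbb F}_p$. Let ${\bf G}$ be a split connected reductive group over $\OO$ whose center ${\bf Z}$ is a torus. Put $G={\bf G}(F)$, $Z={\bf Z}(F)$ and $K={\bf G}(\OO)$. Let $\Phi$ be the root system, $\Delta$ a set of simple roots, $r=|\Delta|$, and $\rho$ the half sum of the positive roots.

For an $R[K]$-module $V$ we consider the universal module $\Pi=\ind_K^GV$ over the spherical Hecke algebra $\HH={\rm End}_{R[G]}\Pi$. Following Grosse-Kl\"onne \cite{gk} we allow three kinds of coefficients.\medskip

(I) $R$ is a field of characteristic $p$ or a discrete valuation ring of residue characteristic $p$, and $V$ is smooth and free of rank one.

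(II) $R=k$, and $V$ is smooth and irreducible.

(III) $F$ has characteristic zero, $R=\OO$, and $V$ is a ${\bf G}$-stable lattice in a rational representation such that $V\otimes k$ is as in (II).\medskip

In each case $\HH$ is a polynomial algebra in operators $T_\alpha$, $\alpha\in\Delta$, over the subalgebra ${\mathfrak Z}$ supported on $ZK$ (\cite[Proposition 2.1]{gk}). The property at issue is the following.\medskip

{\bf (F)} {\it For every $R$-algebra $B$ and every $\chi:\HH\to B$ whose restriction to ${\mathfrak Z}$ factors through $R$, the $B$-module $M_\chi(V)=\Pi\otimes_{\HH,\chi}B$ is free, and it is resolved by the Koszul complex of the operators $T_\alpha-\chi(T_\alpha)$ on $\Pi\otimes_{\mathfrak Z}B$.}\bigskip

{\bf (1) The results.}

(1a) {\it A necessary and sufficient criterion.} Freeness was proved by Barthel and Livn\'e \cite{bl} for ${\rm GL}_2(F)$, and by Bella\"{\i}che and Otwinowska \cite{bo} for ${\rm PGL}_3(F)$ with trivial coefficients. Xu \cite{xu} treats the non-split group $U(2,1)$, and Moss \cite{moss} treats ${\rm GL}_n(F)$ for coefficients in which $p$ is invertible. For general $G$ in characteristic $p$, the best result known to us is \cite[Theorem 1.1]{gk}: property (F) holds if $F=\Qp$ and the highest weight of $V$ lies in the closed bottom alcove. In case (I) this means $p\ge h-1$, where $h$ is the largest Coxeter number of a component of $\Phi$.

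The proof in \cite{gk} shows that (F) follows from the exactness of a finite complex $\KK^\bullet(V)$ of representations of $\N$, the group of $\OO$-points of a maximal unipotent subgroup. It is left open there whether (F) ever fails. Our first result is the converse.

\begin{satz}\label{thmA} In case (II), and for any $F$, the following are equivalent.

(i) Property (F) holds.

(ii) $\Pi$ is flat over $\HH$.

(iii) The complex $\KK^\bullet(V)$ is exact in degrees $<r$.

(iv) For each $i$, the space $H^i(\N,V)$ is spanned by classes inflated from standard Levi subgroups of semisimple rank at most $i$.
\end{satz}

(1b) {\it Trivial coefficients.} For an irreducible root system let $\eta$ be the sum of the squared lengths of the simple roots, the shortest roots having length one:
$$\begin{array}{c|ccccccccc}
&A_r&B_r&C_r&D_r&E_6&E_7&E_8&F_4&G_2\\\hline
\eta&r&2r-1&r+1&r&6&7&8&6&4\\
h-1&r&2r-1&2r-1&2r-3&11&17&29&11&5
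\end{array}$$
Put $\eta'=2r-1$ in type $C_r$, and $\eta'=\eta$ otherwise. For reducible $\Phi$ take the maxima over the components. Thus $\eta\le\eta'\le h-1$.

\begin{satz}\label{thmB} Suppose that we are in case (I).

(a) Property (F) holds for every $F$ if $p\ge\eta'$, and for unramified $F$ if $p\ge\eta$.

(b) Property (F) holds for every $F$, whatever $p$ is, if $q\ge(6r)^{r(r-1)}$.

(c) If $q<\eta$ and $V$ is trivial, then $\Pi$ is not flat over $\HH$ and (F) fails.

In particular, for $F=\Qp$ and trivial $V$, property (F) holds if and only if $p\ge\eta$. The same is true for every $F$ with $q=p$, provided that $\Phi$ has no component $C_m$ with $m\ge3$.
\end{satz}

(1c) {\it General weights.} Let $\sigma_j=\sigma_0^{p^j}$, for $j\in\Z/f$, be the embeddings $\Fq\to k$. By Steinberg's theorems, in case (II) the restriction of $V$ to the simply connected cover ${\bf G}^{\rm sc}$ of the derived group is $\bigotimes_jL(\mu_j)\circ\sigma_j$, with unique $p$-restricted weights $\mu_j$. In case (III) we apply this to $V\otimes k$. A dominant weight $\mu$ lies in the \emph{closed bottom alcove} if $\langle\mu+\rho,\beta^\vee\rangle\le p$ for all roots $\beta$. It is \emph{$p$-regular} if none of these numbers is divisible by $p$.

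\begin{satz}\label{thmC} (a) In cases (II) and (III), property (F) holds if $F$ is unramified and all $\mu_j$ lie in the closed bottom alcove.

In the remaining statements we are in case (II).

(b) Let $G={\rm GL}_n(\Qp)$. Then $\Pi$ is flat if and only if $\mu_0$ lies in the closed bottom alcove.

(c) If $\Pi$ is flat, then the Weyl modules of highest weights $\mu_j$ are irreducible. In particular, every $\mu_j$ which is $p$-regular lies in the bottom alcove.

(d) If $\Pi$ is flat and $F$ is ramified, then each $\mu_j$ is non-zero on at most one simple coroot of each component of $\Phi$.
\end{satz}

Suppose that $\Phi$ has a component of rank at least two, and that $V$ is generic in the sense that all $\mu_j$ are $p$-regular and strictly dominant. Then Theorem \ref{thmC} is a complete answer: $\Pi$ is flat if and only if $F$ is unramified and all $\mu_j$ lie in the bottom alcove.

Theorems \ref{thmB}(a) and \ref{thmC}(a) contain \cite[Theorem 1.1]{gk}. The introduction of \cite{gk} expects that theorem to extend to all finite extensions of $\Qp$. This is so for trivial coefficients, and for unramified $F$. It is false for ramified $F$, already for the adjoint representation of ${\rm GL}_3$ with $p$ large.\bigskip

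{\bf (2) The methods.}

(2a) {\it Detecting non-flatness.} The complex $\KK^\bullet(V)$ only sees the leading terms of the Hecke operators, so a priori its cohomology could be cancelled by lower terms. We exclude this by applying a derived Jacquet functor to a \v Cech complex of $\Pi$. In characteristic zero this functor is a variant of that of Heyer \cite{hey1}, and its computation on Bruhat cells is modelled on \cite{hau} and \cite{hey2}.

(2b) {\it Reduction to ${\rm SL}_2$.} Condition (iv) concerns low degrees only, and it can hold when the analog of Kostant's theorem fails. A class of minimal degree violating it is a highest weight vector for the group ${\rm SL}_2$ attached to each simple root. For trivial $V$, its weight is then both dominant and a sum of negative roots, unless $p$ and $q$ are small. For large $q$ we combine this with the rotation of Frobenius twists familiar from generic cohomology \cite{cpsk}. In the other direction, (iv) forces certain lattices of integer valued polynomials to be ${\rm SL}_2(\OO)$-stable, and this gives the matching bounds.

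Theorem \ref{thmC}(a) is the least new of our statements. Like \cite{gk}, it rests on the theorem of Polo and Tilouine \cite{pt}. For $p>h+1$ the relevant group cohomology has been computed by Kozio{\l} and P\'epin \cite{kp}; see also \cite{ron}.\bigskip

{\bf (3) Outline.} Section \ref{sec2} collects what we need about $\HH$ and $\Pi$. In Section \ref{sec3} we decompose $H^i(\N,V)$ according to supports, and in Section \ref{sec4} we prove Theorem \ref{thmA}. Section \ref{sec5} contains the positive parts of Theorems \ref{thmB} and \ref{thmC}, and Section \ref{sec6} the negative parts. Section \ref{sec7} gives the application to invariant norms.\bigskip

{\bf (4) Further remarks.}

(4a) Theorem \ref{thmA} reduces every case to a finite computation, but we do not obtain a numerical answer in every case. For trivial $V$ our bounds leave a gap when $p<\eta\le q<(6r)^{r(r-1)}$, and in type $C$ over ramified $F$ when $\eta\le p<\eta'$ and $q$ is small. For $f>1$ the condition $q\ge\eta$ is not sufficient (Corollary \ref{twosided}). We also do not classify all non-generic weights outside Theorem \ref{thmC}(b).

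(4b) Theorem \ref{thmB}(c) shows that type $B_2$ with $q=2$, and type $G_2$ with $q\le3$, have to be excluded from \cite[Corollary 6.1]{gk}. The proof given there uses that $\N$ is generated by its simple root subgroups, which fails in these cases.

(4c) By Theorem \ref{thmC}(b), the module $\Pi$ is not flat for ${\rm GL}_3(\Qp)$ and the Steinberg weight, as suspected in \cite{gk}. This $\Pi$ is a direct summand of the Iwahori universal module, which the preprint \cite{os} asserts to be projective over the Iwahori Hecke algebra. The two statements appear to be incompatible. We have not examined the proof of that assertion, and we use nothing from \cite{os}.

\section{The universal module}\label{sec2}

Unless stated otherwise we are in case (II). Fix a Borel subgroup ${\bf TU}$ with simple roots $\Delta$ and root homomorphisms $u_\beta$. Put $T={\bf T}(F)$, $U={\bf U}(F)$ and $\N={\bf U}(\OO)$. (Our positive roots are the negative roots of \cite{gk}.) For $J\subset\Delta$ let ${\bf M}_J$ be the standard Levi subgroup. Write ${\bf U}={\bf U}^J\rtimes{\bf U}_J$ with ${\bf U}_J={\bf U}\cap{\bf M}_J$, and accordingly $\N=\N^J\rtimes\N_J$. We omit the braces if $J=\{\alpha\}$. For $\gamma$ in the root lattice, $\supp\gamma$ is the set of simple roots occurring in $\gamma$.

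Let $X=X_*({\bf T})$, with its dominance order and its monoid $X_+$ of dominant elements. Put $t_\lambda=\lambda(\varpi)$. As ${\bf Z}$ is a torus, we may choose $\lambda_\alpha\in X$ for $\alpha\in\Delta$ with $\langle\alpha,\lambda_\alpha\rangle=1$ and $\langle\beta,\lambda_\alpha\rangle=0$ for the other simple roots $\beta$. Put $t_\alpha=t_{\lambda_\alpha}$.

We grade $V=\bigoplus_\gamma V(\gamma)$ by letting a tensor product of vectors of weights $\mu_j-\gamma_j$ have degree $\gamma=\sum_j\gamma_j$. The sum $V_J$ of the $V(\gamma)$ with $\supp\gamma\subset J$ is the space of $\N^J$-invariants. It is irreducible under ${\bf M}_J(\OO)$, and it maps isomorphically onto the coinvariants of the opposite unipotent radical (\cite[\S2]{her}, \cite[\S3]{hv}). Let $\xi_\alpha$ be the graded projector onto $V_{\Delta-\alpha}$.

Let $[g,v]\in\Pi$ be the function with support $gK$ and value $v$ at $g$. For $\lambda\in X_+$ let $T_\lambda\in\HH$ be the standard operator for which $T_\lambda[1,v]$ is supported on $Kt_\lambda K$, and let $T_\alpha=T_{\lambda_\alpha}$. By \cite[4.4.4]{bt}, the set $Kt_\lambda K$ meets $Ut_\nu K$ only if $\nu\le\lambda$, and it meets $Ut_\lambda K$ in $\N t_\lambda K$. Hence
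\begin{gather}T_\alpha[1,v]\equiv\sum_{u\in\N/t_\alpha\N t_\alpha^{-1}}[ut_\alpha,\xi_\alpha u^{-1}v]\label{lead}\end{gather}
modulo functions supported on the sets $Ut_\nu K$ with $\nu<\lambda_\alpha$.

\begin{pro}\label{satake} (Herzig, Henniart/Vign\'eras, Abe/Herzig/Vign\'eras)

(a) $\HH$ has a basis $(\tau_\lambda)_{\lambda\in X_+}$ with $\tau_\lambda\tau_\nu=\tau_{\lambda+\nu}$ and $\tau_\lambda\in T_\lambda+\sum_{\nu<\lambda}kT_\nu$. In particular (\ref{lead}) also holds for $\tau_\alpha:=\tau_{\lambda_\alpha}$.

(b) Let $\alpha\in\Delta$ and $M={\bf M}_{\Delta-\alpha}(F)$. Let $\Pi_M$ and $\HH_M$ be the universal module and the Hecke algebra of $V_{\Delta-\alpha}$. Then $\HH_M=\HH[\tau_\alpha^{-1}]$, compatibly with the bases in (a), and $\tau_\alpha$ acts on $\Pi_M$ as the central element $t_\alpha$ of $M$.

(c) Let $\overline P=M\overline N$ be opposite to the standard parabolic subgroup with Levi factor $M$, and put
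$$\delta_\alpha=\tau_\alpha(\tau_\alpha^2-\tau_{2\lambda_\alpha-\alpha^\vee}).$$
There is an $\HH[G]$-linear isomorphism $\Pi[\delta_\alpha^{-1}]\cong(\Ind_{\overline P}^G\Pi_M)[\delta_\alpha^{-1}]$.
\end{pro}

{\sc Proof:} For (a) see \cite[Theorem 1.1]{ahv}, and for (b) see \cite[Proposition 1.1]{hv}. These results and those quoted next extend work of Herzig \cite{her}.

If $\langle\mu_j,\alpha^\vee\rangle\ne0$ for some $j$, then $\Pi[\tau_\alpha^{-1}]\cong\Ind_{\overline P}^G\Pi_M$ by \cite[Theorem 1.2]{hv}. Otherwise there is an irreducible $V'$ which has this property and satisfies $V'_{\Delta-\alpha}\cong V_{\Delta-\alpha}$. The change of weight theorem \cite[Theorem 1.2]{ahv} provides $\HH[G]$-linear maps in both directions between $\ind_K^GV$ and $\ind_K^GV'$, with both composites equal to $\tau_\alpha^2-\tau_{2\lambda_\alpha-\alpha^\vee}$. This gives (c).\hfill$\Box$

\begin{lem}\label{center} Let $\HH_1$ be the quotient of $\HH$ by the elements $\tau_\lambda-1$ with $\lambda\in X_*({\bf Z})$, and let $\Pi_1=\Pi\otimes_\HH\HH_1$. If $\Pi_1$ is flat over $\HH_1$, then $\Pi$ is flat over $\HH$. In particular (F) implies that $\Pi$ is flat.
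\end{lem}

{\sc Proof:} Both $\Pi$ and $\HH$ are graded by $\Omega=X/\Z\Phi^\vee$, and $X_*({\bf Z})$ injects into $\Omega$. The rule $x\otimes\omega\mapsto\overline x\otimes(\deg x+\omega)$ defines compatible isomorphisms
$$\HH\otimes_{\mathfrak Z}k[\Omega]\cong\HH_1\otimes_kk[\Omega],\qquad\Pi\otimes_{\mathfrak Z}k[\Omega]\cong\Pi_1\otimes_kk[\Omega].$$
As $k[\Omega]$ is free over ${\mathfrak Z}=k[X_*({\bf Z})]$, flatness descends. For the last claim take $B=\HH_1$ in (F).\hfill$\Box$\medskip

For $E\subset\Delta$ put $t_E=\prod_{\alpha\in E}t_\alpha$, and let $\N[E]=t_E\N t_E^{-1}$ act on $V$ through $t_Eut_E^{-1}\mapsto u$. The complex $\KK^\bullet(V)$ has the terms
$$\KK^s(V)=\bigoplus_{|E|=s}\ind_{\N[E]}^{\N}V.$$
The component of its differential from $E$ to $E\cup\{\alpha\}$ is composition with $\xi_\alpha$, with the Koszul sign. In cases (I) and (III) it is defined in the same way, using the identity, respectively the natural lift of $\xi_\alpha$.

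\begin{pro}\label{gkcrit} (Grosse-Kl\"onne \cite[Corollary 5.5, Lemma 6.3]{gk}) In each of the cases (I), (II), (III), property (F) holds if the reduction of $\KK^\bullet(V)$ modulo the maximal ideal of $R$ is exact in degrees $<r$.
\end{pro}

\section{Exactness criteria for $\KK^\bullet(V)$}\label{sec3}

For $\alpha\in\Delta$ let $\iota_\alpha(u)=t_\alpha ut_\alpha^{-1}$. We have $\xi_\alpha(\iota_\alpha(u)v)=u\xi_\alpha(v)$ for $u\in\N$. Therefore $\varphi_\alpha(x)=\xi_\alpha\circ x\circ\iota_\alpha$ defines commuting endomorphisms $\varphi_\alpha$ of the complex of continuous cochains of $\N$ with values in $V$.

The powers of $\iota_\alpha$ converge uniformly to the retraction $\N\to\N_{\Delta-\alpha}$. So for each cochain $x$ the sequence $\varphi_\alpha^m(x)$ is eventually constant; call its limit $e_\alpha(x)$. The $e_\alpha$ are commuting idempotents. The operator $\varphi_\alpha$ is the identity on the image of $e_\alpha$ and is locally nilpotent on its kernel. We obtain a decomposition
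$$H^i(\N,V)=\bigoplus_{J\subset\Delta}H^i_J,$$
where $e_\alpha$ acts on $H^i_J$ by $0$ if $\alpha\in J$ and by $1$ otherwise. We call $J$ the \emph{support} of the classes in $H^i_J$. Note that $H^0(\N,V)=H^0_\emptyset$.

Let $\res_J:H^i(\N,V)\to H^i(\N_J,V_J)$ be induced by restriction and the graded projector. It is left inverse to inflation, and the composite of the two in the other order is $\prod_{\alpha\notin J}e_\alpha$. Thus $\res_J$ kills the classes whose support is not contained in $J$, and it induces an isomorphism
\begin{gather}\bigoplus_{J'\subset J}H^i_{J'}\cong H^i(\N_J,V_J).\label{levi}\end{gather}
Condition (iv) of Theorem \ref{thmA} therefore reads as follows.\medskip

{\bf (C)} {\it $H^i_J=0$ whenever $i<|J|$.}\medskip

By (\ref{levi}), condition (C) passes from $({\bf G},V)$ to each $({\bf M}_J,V_J)$. The next lemma is a variant of \cite[Proposition 6.4]{gk}.

\begin{lem}\label{suff} If (C) holds, then $\KK^\bullet(V)$ is exact in degrees $<r$.
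\end{lem}

{\sc Proof:} By Shapiro's lemma, $H^i(\N,\KK^\bullet(V))$ is the Koszul complex of the $\varphi_\alpha$ on $H^i(\N,V)$. If $i<r$, then only supports $J\ne\Delta$ occur. On each of these summands some $\varphi_\alpha$ is the identity, so this Koszul complex is acyclic. Hence the hypercohomology of $\N$ with values in $\KK^\bullet(V)$ vanishes in degrees $<r$.

Suppose that the first non-zero cohomology group of $\KK^\bullet(V)$ lies in degree $s$. Its $\N$-invariants form the hypercohomology in degree $s$, and they are non-zero since $\N$ is pro-$p$. So $s\ge r$.\hfill$\Box$\medskip

Fix $\alpha\in\Delta$. For $\beta\ne\alpha$ the element $t_\beta$ is central in ${\bf M}_\alpha(F)$. So $e_\beta$ also acts on $H^i(\N^\alpha,V)$, and it commutes with the action of ${\bf M}_\alpha(\OO)$.

\begin{lem}\label{hs} Let $D\subset\Delta-\{\alpha\}$, and let $Y^s$ be the common kernel of the $e_\beta$, $\beta\in D$, on $H^s(\N^\alpha,V)$. Suppose that $H^s_J=0$ for all $s<i$ and all $J\supset D$. Then $Y^s=0$ for $s<i$, and restriction is an isomorphism
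$$\bigoplus_{J\supset D}H^i_J\cong(Y^i)^{\N_\alpha}.$$
\end{lem}

{\sc Proof:} The Hochschild--Serre spectral sequence has a direct summand
$$H^a(\N_\alpha,Y^s)\Longrightarrow\bigoplus_{J\supset D}H^{a+s}_J.$$
If $Y^{s'}=0$ for all $s'<s$, then the abutment in degree $s$ is $(Y^s)^{\N_\alpha}$, and this vanishes only if $Y^s$ does. Now use induction on $s$.\hfill$\Box$

\section{Flatness implies exactness}\label{sec4}

Every closed subgroup $Q$ of $U$ is the filtered union of its compact open subgroups $Q'$. For a smooth $k[Q]$-module $\pi$ put
$$\JJ^i(Q,\pi)=\varinjlim_{Q'}H^i(Q',\pi),$$
the transition maps being the corestrictions. Restriction to an open subgroup preserves injectives, so the $\JJ^i$ are the right derived functors of $\JJ^0$. They commute with filtered colimits, and they agree with ordinary cohomology if $Q$ is compact. If $T$ normalizes $Q$ and $\pi$ is a representation of $TQ$, then $T$ acts on $\JJ^i(Q,\pi)$. The isomorphisms in the next lemma are natural, hence compatible with such actions.

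\begin{lem}\label{jac} (a) If $Q_1\subset Q$ is closed, then $\JJ^i(Q,\ind_{Q_1}^Q\pi)\cong\JJ^i(Q_1,\pi)$.

(b) Let $Q=Q_1\rtimes Q_2$, where $Q_1$ is directly spanned by $m$ root subgroups and acts trivially on $\pi$. If $[F:\Qp]=d$, then $\JJ^{dm}(Q_1,k)$ is a line and
$$\JJ^i(Q,\pi)\cong\JJ^{i-dm}(Q_2,\pi)\otimes\JJ^{dm}(Q_1,k).$$
If $F$ has characteristic $p$ and $m>0$, then $\JJ^i(Q,\pi)=0$ for all $i$.
\end{lem}

{\sc Proof:} (a) The compact induction is the union of its subspaces $\ind_{Q'\cap Q_1}^{Q'}\pi$. So the left side is the colimit of the groups $H^i(Q',\ind_{Q'\cap Q_1}^{Q'}\pi)=H^i(Q'\cap Q_1,\pi)$. The transition maps are the corestrictions. In degree $0$ this is seen by evaluating a trace at $1$, and it follows in general by dimension shifting.

(b) For any closed normal subgroup $Q_1$ of $Q$ we have $\JJ^0(Q,\pi)=\JJ^0(Q/Q_1,\JJ^0(Q_1,\pi))$. If $\pi$ is injective, then it is acyclic for the groups $Q'\cap Q_1$. Moreover $\JJ^0(Q_1,\pi)$ is then the colimit of the injective $Q'/(Q'\cap Q_1)$-modules $\pi^{Q'\cap Q_1}$, so it is acyclic for all compact open subgroups of $Q/Q_1$. This yields a spectral sequence
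$$\JJ^a(Q/Q_1,\JJ^s(Q_1,\pi))\Longrightarrow\JJ^{a+s}(Q,\pi).$$

Suppose that $[F:\Qp]=d$. By Poincar\'e duality, corestriction from $p\OO$ to $\OO$ on $H^s(\cdot,k)$ is dual to restriction on $\bigwedge^{d-s}{\rm Hom}(\OO,k)$. It is therefore bijective for $s=d$ and zero otherwise. So $\JJ^*(F,k)$ is a line in degree $d$. If $F$ has characteristic $p$, then $\varpi\OO$ is a proper direct factor of $\OO$. All corestrictions then vanish, and $\JJ^*(F,k)=0$.

Apply the spectral sequence first along a central series of $Q_1$ with quotients $F$, and then to $Q_1\subset Q$. All lines which occur carry the trivial action, since a union of pro-$p$-groups has no non-trivial smooth character over $k$.\hfill$\Box$\medskip

For a smooth $\HH[G]$-module $\pi$ let $z_\nu$ denote the action of $t_\nu$ on $\JJ^i(U,\pi)$, and put $z_\alpha=z_{\lambda_\alpha}$. These operators commute with $\HH$. For $D\subset\Delta$ put
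$$\Theta_D=\prod_{\beta\in D}(\tau_\beta-z_\beta).$$

\begin{pro}\label{nilp} Suppose that $\Pi$ is flat over $\HH$. If $i<|D|$, then $\Theta_D$ is locally nilpotent on $\JJ^i(U,\Pi)$.
\end{pro}

{\sc Proof:} We use induction on $r$; for $r=0$ there is nothing to prove. In Steps 1 and 2 we fix $\alpha\in\Delta$ and use the notation of Proposition \ref{satake}. The center of $M$ is a torus, and for $M$ we keep the coweights $\lambda_\beta$ with $\beta\ne\alpha$.\medskip

{\it Step 1: $\Pi_M$ is flat over $\HH_M$.} Using a continuous section of $G\to G/\overline P$, we see that the $\HH_M$-module $\Ind_{\overline P}^G\Pi_M$ is a direct sum of copies of $\Pi_M$. In $\HH_M$ the element $\delta_\alpha$ is a unit times $1-\tau_{-\alpha^\vee}$. So by Proposition \ref{satake}(c), the module $\Pi_M$ becomes flat after inverting $1-\tau_{-\alpha^\vee}$.

Both $\Pi_M$ and $\HH_M$ are graded by the quotient of $X$ by the coroot lattice of $M$, and in this quotient $\alpha^\vee$ has infinite order. Choose a character of the quotient with value $c\ne1$ at $-\alpha^\vee$. It defines compatible automorphisms of $\Pi_M$ and $\HH_M$. Hence $\Pi_M$ also becomes flat after inverting $1-c\tau_{-\alpha^\vee}$. The two inverted elements generate the unit ideal, so $\Pi_M$ is flat.\medskip

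{\it Step 2: If $i<|D|$, then $\Theta_D$ is locally nilpotent on $\JJ^i(U,\Pi[\delta_\alpha^{-1}])$.} By Proposition \ref{satake}(c) it suffices to prove this for $\Ind_{\overline P}^G\Pi_M$. The Bruhat decomposition gives this module a finite $\HH[TU]$-stable filtration, and we may treat each graded piece separately.

The pieces are indexed by the elements $w$ of the Weyl group which have minimal length in $wW_M$. The piece for $w$ is compactly induced from the conjugate of $\Pi_M$ by $w$, viewed as a representation of $Q_1\rtimes wU_Mw^{-1}$. Here $U_M=U\cap M$, and $Q_1=U\cap w\overline Nw^{-1}$ is spanned by $\ell(w)$ root subgroups and acts trivially. By Lemma \ref{jac}, the value of $\JJ^i(U,\cdot)$ on this piece is zero or
\begin{gather}\JJ^{i'}(U_M,\Pi_M)\otimes\JJ^{i-i'}(Q_1,k)\qquad\mbox{for some }i'\le i-\ell(w).\label{cell}\end{gather}

Let $D'$ be the set of $\beta\in D$ such that $s_\beta$ does not occur in a reduced expression of $w$. Then $|D'|\ge|D|-\ell(w)>i'$. For $\beta\in D'$ the element $t_\beta$ is fixed by $w$ and centralizes $Q_1$. So $\tau_\beta-z_\beta$ acts on (\ref{cell}) through the operator of the same name on the first factor. If $\alpha\in D'$, then $\Theta_{D'}$ acts as zero by Proposition \ref{satake}(b). Otherwise $\Theta_{D'}$ is locally nilpotent by Step 1 and the induction hypothesis. As $\Theta_{D'}$ divides $\Theta_D$, the claim follows.\medskip

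{\it Step 3: The ideal $(\delta_\alpha)_{\alpha\in\Delta}$ of $\HH$ has height $r$.} By Proposition \ref{satake}(a), $\HH$ is the polynomial ring over ${\mathfrak Z}$ in the $\tau_\alpha$. Consider a common zero of the $\delta_\alpha$, and let $E$ be the set of $\alpha$ for which $\tau_\alpha$ does not vanish there. For $\alpha\in E$ we have $\tau_{2\lambda_\alpha-\alpha^\vee}=\tau_\alpha^2\ne0$ at this point. Thus the point is a character of the lattice $X_*({\bf Z})\oplus\bigoplus_{\alpha\in E}\Z\lambda_\alpha$; this lattice contains the $|E|$ independent coroots $\alpha^\vee$, $\alpha\in E$; and the character is trivial on them. For each $E$ such characters form a variety of dimension at most $\dim{\bf Z}$. Since $\dim\HH=\dim{\bf Z}+r$, the claim follows.\medskip

{\it Step 4.} Consider the \v Cech complex
$$C^\bullet=\Big[\Pi\longrightarrow\bigoplus_\alpha\Pi[\delta_\alpha^{-1}]\longrightarrow\ldots\longrightarrow\Pi[(\textstyle\prod_\alpha\delta_\alpha)^{-1}]\Big].$$
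The corresponding complex for the regular ring $\HH$ is exact in degrees $<r$, by Step 3. As $\Pi$ is flat, the same holds for $C^\bullet$. Hence the abutment of the spectral sequence $E_1^{s,i}=\JJ^i(U,C^s)$ vanishes in degrees $<r$.

Now invert $\Theta_D$. By Step 2, the terms with $s\ge1$ and $i<|D|$ become zero. So for $i<|D|$ no non-zero differential enters or leaves $\JJ^i(U,\Pi)[\Theta_D^{-1}]$. As $i<r$, this module is zero.\hfill$\Box$\medskip

{\sc Proof of Theorem \ref{thmA}:} The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii) are Lemma \ref{suff}, Proposition \ref{gkcrit} and Lemma \ref{center}. Assume (ii). The Iwasawa decomposition and Lemma \ref{jac}(a) give
$$\JJ^i(U,\Pi)=\bigoplus_{\nu\in X}z_\nu H^i(\N,V).$$
By (\ref{lead}) and Shapiro's lemma, for $x\in H^i(\N,V)$ the element $\tau_\alpha x$ is the sum of $z_\alpha\varphi_\alpha(x)$ and of terms with index $\nu<\lambda_\alpha$. So the component of $\Theta_J^mx$ with index $m\sum_{\alpha\in J}\lambda_\alpha$ is $\prod_{\alpha\in J}(\varphi_\alpha-1)^mx$.

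Let $x\in H^i_J$ with $i<|J|$. By Proposition \ref{nilp} this component vanishes for large $m$. For $\alpha\in J$ the operator $\varphi_\alpha$ is locally nilpotent on $H^i_J$, so $\varphi_\alpha-1$ is injective there. Hence $x=0$.\hfill$\Box$

\begin{kor}\label{close} Suppose that $F$ has characteristic $p$. There is a finite ramified extension $F'$ of $\Qp$ with residue field $\Fq$ such that, for every irreducible $k[{\bf G}(\Fq)]$-module $V$, condition (C) holds over $F$ if and only if it holds over $F'$.
\end{kor}

{\sc Proof:} Let $m\ge2$ exceed the heights of all roots. The kernel of $\N\to{\bf U}(\OO/\varpi^m)$ lies in every $\N[E]$, and as a subgroup of $\N[E]$ it acts trivially on $V$. So $\KK^\bullet(V)$ depends on $F$ only through the pair $(\OO/\varpi^m,\varpi)$. This pair is isomorphic with $(\Fq[x]/x^m,x)$, both for $F$ and for any $F'$ with residue field $\Fq$ and ramification index $m$. Now apply Theorem \ref{thmA}.\hfill$\Box$

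\section{Group cohomology of integral unipotent radicals}\label{sec5}

By Corollary \ref{close} we may assume, in this section and the next, that $F$ is a finite extension of $\Qp$. Let $e$ be its ramification index and put $A=k[x]/x^e$, so that $(\OO/p)\otimes_{{\mathbb F}_p}k\cong A^f$. Let $\n$ and $\n^\alpha$ be the Lie algebras of ${\bf U}$ and ${\bf U}^\alpha$ over $k$. We let $\n\otimes A$ act on $L(\mu)$ through $A\to k$.

\begin{lem}\label{may} Suppose that, for all $i$ and $j$, every weight $\mu_j-\gamma$ of $H^i(\n\otimes A,L(\mu_j))$ satisfies $|\supp\gamma|\le i$. Then (C) holds.
\end{lem}

{\sc Proof:} For $x\in\OO$ let $v(x)=\sup\{m:x\in p^m\OO\}$, and put
$$\omega\Big(\prod_\beta u_\beta(x_\beta)\Big)=\min_\beta\,(2\hgt\beta+v(x_\beta)).$$
Chevalley's commutator formula shows that $\omega$ is a $p$-valuation on $\N$. (The factor $2$ ensures that commutators do not affect the leading term of a $p$-th power, so no condition on $p$ arises.) The same formula shows that ${\rm gr}\,\N$ modulo the $p$-power operator is the ${\mathbb F}_p$-Lie algebra ${\rm Lie}({\bf U})\otimes_\OO\OO/p$.

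By Lazard \cite[III.2.3]{laz}, the algebra $k[[\N]]$ therefore has a complete filtration whose graded ring is the enveloping algebra of $(\n\otimes A)^f$. The generator $u_\beta(x)-1$, with $x$ in a $\Z_p$-basis of $\OO$, has degree $2\hgt\beta$. Place $V(\gamma)$ in degree $-2\hgt\gamma$. Then $V$ is a filtered module, and its graded module is the outer tensor product of the $L(\mu_j)$. The induced filtration on continuous cochains gives a convergent spectral sequence (cf.\ \cite{sor})
$$\bigotimes_jH^*(\n\otimes A,L(\mu_j))\Longrightarrow H^*(\N,V).$$

The idempotents $e_\alpha$ respect the filtration, so they split the spectral sequence according to supports. On the left side, a tensor product of classes of weights $\mu_j-\gamma_j$ has support $\bigcup_j\supp\gamma_j$. By hypothesis the size of this set is at most the total degree.\hfill$\Box$

\begin{pro}\label{lie} Suppose that $p\ge\eta'$, or that $e=1$ and $p\ge\eta$. Then every weight $-\gamma$ of $H^i(\n\otimes A,k)$ satisfies $|\supp\gamma|\le i$.
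\end{pro}

{\sc Proof:} By the K\"unneth formula we may assume that $\Phi$ is irreducible. Take a counterexample $(i,\gamma)$ with $i$ minimal. Then $i\le r-1$. As $\gamma$ is a non-zero sum of positive roots, there is an $\alpha\in\Delta$ with $\langle\gamma,\alpha^\vee\rangle>0$.

Let $Y^s$ be the part of $H^s(\n^\alpha\otimes A,k)$ with weights in $-\gamma+\Z\alpha$. It is a rational representation of the group ${\rm SL}_2$ attached to $\alpha$. The support of each of these weights contains $\supp\gamma-\{\alpha\}$, and so has at least $i$ elements.

Let $s$ be minimal with $Y^s\ne0$. By the Hochschild--Serre spectral sequence, the part of $H^s(\n\otimes A,k)$ with weights in $-\gamma+\Z\alpha$ is the space of invariants of $(\n/\n^\alpha)\otimes A$ in $Y^s$. This space is non-zero, so the minimality of $i$ gives $s=i$. Therefore $Y^i$ contains a non-zero vector of weight $-\gamma$ which is killed by the root vector of $\alpha$.

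We claim that every weight $\nu$ of $\bigwedge^i(\n^\alpha\otimes A)^*$ satisfies $\langle\nu,\alpha^\vee\rangle\le p-1$. Let $\kappa\in\{1,2,3\}$ be the largest multiplicity of a bond in the Dynkin diagram. For positive roots $\beta\ne\alpha$ we have $|\langle\beta,\alpha^\vee\rangle|\le\kappa$, so $\langle\nu,\alpha^\vee\rangle\le\kappa(r-1)$. The table in the introduction shows that $\kappa(r-1)\le p-1$ if $p\ge\eta'$; for $F_4$, note that $p\ge6$ means $p\ge7$. There remains type $C_r$ with $A=k$. Here $-\nu$ is a sum of $i$ distinct positive roots, and at most one positive root $\beta$ has $\langle\beta,\alpha^\vee\rangle=-2$. So $\langle\nu,\alpha^\vee\rangle\le i+1\le r\le p-1$. This proves the claim.

Thus all composition factors of $Y^i$ are $p$-restricted representations of ${\rm SL}_2$. In such a representation the root vector kills only the highest weight line. It follows that $\langle-\gamma,\alpha^\vee\rangle\ge0$, a contradiction.\hfill$\Box$

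\begin{pro}\label{largeq} If $q\ge(6r)^{r(r-1)}$, then (C) holds for $V=k$.
\end{pro}

{\sc Proof:} Suppose that $H^i_J\ne0$ with $i<|J|$ and $i$ minimal. Then $1\le i\le r-1$. Choose a ${\bf T}(\OO)$-eigenvector in $H^i_J$, and let $\psi$ be its character.

Let $\alpha\in\Delta$. By the minimality of $i$, Lemma \ref{hs} applies with $D=J-\{\alpha\}$. So $\psi$ occurs in $H^i(\N^\alpha,k)^{\N_\alpha}$. Hence $\psi$ is the character of the $\N_\alpha$-invariant line in some irreducible ${\bf M}_\alpha(\OO)$-subquotient $S_\alpha$ of $H^i(\N^\alpha,k)$.

Filter $\N^\alpha$ according to the sum of the coefficients of the simple roots other than $\alpha$. This is an ${\bf M}_\alpha(\OO)$-stable central series, and its quotients are the graded pieces of ${\rm Lie}({\bf U}^\alpha)(\OO)$. The cohomology of each quotient is an exterior algebra on $H^1$. By Hochschild--Serre, $S_\alpha$ is therefore a subquotient of a tensor product
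\begin{gather}\bigotimes_{l=1}^i(\n^\alpha)^*\circ\sigma_{j(\alpha,l)}.\label{twist}\end{gather}

As $\alpha$ and $l$ vary, at most $r(r-1)$ indices $j(\alpha,l)$ occur. They cut the cycle $\Z/f$ into arcs, one of which has length at least $f/(r(r-1))$. After renumbering the embeddings cyclically we may thus represent all these indices by integers $j\ge0$ with
$$p^j\le q^{1-1/(r(r-1))}\le q/(6r).$$

We now view (\ref{twist}), via $\sigma_0$, as a rational representation of ${\bf M}_\alpha$. Its weights have the form $-\gamma$ with $\gamma=\sum_lp^{j(\alpha,l)}\beta_l$ and positive roots $\beta_l$. They satisfy $|\langle\gamma,\alpha^\vee\rangle|\le3(r-1)q/(6r)<q$. So its rational composition factors remain irreducible under ${\bf M}_\alpha(\Fq)$, and their $\N_\alpha$-invariants are the highest weight lines. Consequently $\psi$ is the restriction of such a weight $-\gamma_\alpha$ with $\langle\gamma_\alpha,\alpha^\vee\rangle\le0$.

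The coefficients of a root are at most $6$. So the coefficients of $\gamma_\alpha$ lie between $0$ and $(r-1)q/r<q-1$. They are determined modulo $q-1$ by the characters $\psi\circ\lambda_\beta$. Hence $\gamma=\gamma_\alpha$ does not depend on $\alpha$. It is a non-zero sum of positive roots with $\langle\gamma,\alpha^\vee\rangle\le0$ for all $\alpha\in\Delta$, which is impossible.\hfill$\Box$\medskip

{\sc Proof of Theorem \ref{thmB}(a), (b) and Theorem \ref{thmC}(a):} In case (I) the group $\N$ acts trivially on the reduction of $V$, and the reduced complex comes from ${\mathbb F}_p$ by base change. So by Proposition \ref{gkcrit} and Lemma \ref{suff} it is enough to verify (C), for the trivial module $k$ in case (I) and for $V\otimes k$ in the other cases.

For Theorem \ref{thmB} this is done by Lemma \ref{may} and Propositions \ref{lie} and \ref{largeq}. For Theorem \ref{thmC}(a) we have $A=k$. If $\mu$ lies in the closed bottom alcove, then the weights of $H^i(\n,L(\mu))$ are the $w(\mu+\rho)-\rho$ with $\ell(w)=i$ (\cite{pt}; see also \cite[Theorem 4.2.1]{uga}). Such a weight differs from $\mu$ only in the simple roots whose reflections occur in $w$. So Lemma \ref{may} applies.\hfill$\Box$

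\section{Weights for which $\Pi$ is not flat}\label{sec6}

We first exploit (C) in degree one. Let $\nabla(\mu)\supset L(\mu)$ be the dual Weyl module. The obstruction in part (b) below is a group theoretic form of the difference between local Weyl modules and evaluation modules for current algebras, cf.\ \cite{cp}.

\begin{pro}\label{degone} Suppose that (C) holds.

(a) We have $L(\mu_j)=\nabla(\mu_j)$ for all $j$.

(b) If $F$ is ramified, then no $\mu_j$ is non-zero on two simple coroots of the same component of $\Phi$.
\end{pro}

{\sc Proof:} Let $\epsilon:V\to V(0)=k$ be the projection. Sending $v$ to the function $u\mapsto\epsilon(u^{-1}v)$ maps $V$ equivariantly to the space $C^\infty(\N,k)$ with its action by left translations. This map is injective, because it is so on $V^\N$. Restriction of functions to $\N_\alpha\cong\OO$ is the graded projector $V\to V_{\{\alpha\}}$, once we identify $V_{\{\alpha\}}$ with the span of the functions
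$$x\mapsto\prod_j\sigma_j(x)^{l_j},\qquad0\le l_j\le\langle\mu_j,\alpha^\vee\rangle.$$
Let $V^\sharp\supset V$ be the $\N$-module of all $g\in C^\infty(\N,k)$ such that $x\mapsto g(uu_\alpha(x))$ lies in $V_{\{\alpha\}}$ for all $u\in\N$ and $\alpha\in\Delta$.

We claim that $V^\sharp=V$. Otherwise choose $g\in V^\sharp-V$ whose image in $V^\sharp/V$ is invariant. The cocycle $u\mapsto ug-g$ has a non-zero class in $H^1(\N,V)$, because $V$ contains the constant functions. This class is killed by each $\res_{\{\alpha\}}$, since $g|_{\N_\alpha}\in V_{\{\alpha\}}$. By (\ref{levi}) it has a non-zero component whose support has at least two elements. This contradicts (C).

(a) Put $V'=\bigotimes_j\nabla(\mu_j)\circ\sigma_j$. Multiplication by highest weight vectors of the modules $\nabla((p-1)\rho-\mu_j)$ embeds $V'$, equivariantly for $\N$, into the Steinberg module $\bigotimes_j\nabla((p-1)\rho)\circ\sigma_j$. The latter is free of rank one over $k[{\bf U}(\Fq)]$. So $(V')^\N$ is the highest weight line, and $V'$ embeds into $C^\infty(\N,k)$ in the same way as $V$. The image lies in $V^\sharp$, since $\mu_j-l\alpha$ is a weight of $\nabla(\mu_j)$ only if $l\le\langle\mu_j,\alpha^\vee\rangle$. Hence $V'=V$.

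(b) We have $\OO/\varpi^2\cong\Fq[\varepsilon]$ with $\varepsilon^2=0$. Write the image of $u\in\N$ in ${\bf U}(\Fq[\varepsilon])$ as $\overline u\cdot(1+\varepsilon\partial(u))$, with $\overline u\in{\bf U}(\Fq)$ and $\partial(u)\in{\rm Lie}({\bf U})(\Fq)$. Then
$$\partial(uu')={\rm Ad}(\overline{u'})^{-1}\partial(u)+\partial(u').$$

Suppose that $\mu_j$ is non-zero on the coroots of two simple roots $\alpha_1\ne\alpha_2$ in one component. The sum $\beta$ of the simple roots on the path from $\alpha_1$ to $\alpha_2$ is a root. Let $g(u)$ be the image under $\sigma_j$ of the $\beta$-coordinate of $\partial(u)$. For $\alpha\in\Delta$ and $l\ge1$, the element $\beta-l\alpha$ is a positive root only if $l=1$ and $\alpha\in\{\alpha_1,\alpha_2\}$. So $g(uu_\alpha(x))$ is an affine function of $\sigma_j(x)$ for these two $\alpha$, and is constant for all others. Thus $g\in V^\sharp$. But $g$ does not factor through ${\bf U}(\Fq)$, so $g\notin V$. This contradicts the claim.\hfill$\Box$\medskip

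Next we exploit (C) in degree $r-1$.

\begin{pro}\label{lattice} Suppose that (C) holds, and let $\alpha\in\Delta$. Let $(w_j)_{j\in\Z/f}$ be products of simple reflections in which, taken together, each $s_\beta$ with $\beta\ne\alpha$ occurs exactly once and $s_\alpha$ does not occur. Put
$$m_j=\langle\mu_j+\rho,w_j^{-1}\alpha^\vee\rangle-1.$$
If integers $0\le l_j\le m_j$ satisfy $\sum_jp^jl_j\equiv0$ modulo $q-1$, then either $l_j=0$ for all $j$, or $l_j=m_j$ for all $j$. In particular $m_j\le q-1$ for all $j$.
\end{pro}

{\sc Proof:} Put $D=\Delta-\{\alpha\}$ and $i=r-1$. Let $E/\Qp$ be a finite extension containing all conjugates of $F$, with uniformizer $\varpi_E$ and residue field inside $k$. Lift each $\sigma_j$ to an embedding $F\to E$, denoted by the same letter. By Proposition \ref{degone}(a), the ${\bf G}^{\rm sc}(\OO)$-module $\Lambda=\bigotimes_j\nabla_{\OO_E}(\mu_j)\circ\sigma_j$ lifts a model of $V$ over the residue field of $E$. We replace $V$ by this model. The grading of $\Lambda$ defines $\Lambda_D$, restriction maps and idempotents $e_\beta$ on continuous cohomology, compatibly with those for $V$.\medskip

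{\it Step 1.} Let $H$ be the common kernel of the $e_\beta$, $\beta\in D$, on $H^i(\N^\alpha,\Lambda)$, and let $H'$ be their common kernel on $H^i(\N_D,\Lambda_D)$. These are finitely generated $\OO_E$-modules, and we have a restriction map $\res:H\to H'$. The corresponding spaces for $V$ in degree $i-1$ vanish, by (C), Lemma \ref{hs} and (\ref{levi}). So $H$ and $H'$ are torsion free. Moreover $H/\varpi_EH$ embeds into the space $Y^i$ of Lemma \ref{hs}. Since $H^i_\Delta=0$, that lemma gives $(Y^i)^{\N_\alpha}=H^i_D$. Hence
\begin{gather}(Y^i)^{\N_\alpha}\longrightarrow H^i(\N_D,V_D)\quad\mbox{is injective.}\label{inj}\end{gather}

{\it Step 2.} By Lazard \cite[V.2.4]{laz}, the space $H^i(\N^\alpha,\Lambda)\otimes E$ is the cohomology of the $\Qp$-Lie algebra of $\N^\alpha$ with values in $\Lambda\otimes E$. We compute it by the K\"unneth formula over the embeddings $F\to E$ and by Kostant's theorem \cite{kos}. As $w_j^{-1}\alpha>0$ and $\sum_j\ell(w_j)=i$, it has a summand $S$ which is the tensor product, over the chosen embeddings $\sigma_j$, of the irreducible Levi representations of highest weights $w_j(\mu_j+\rho)-\rho$. Each $\beta\in D$ occurs in one of the differences $\mu_j+\rho-w_j(\mu_j+\rho)$, so $S\subset H\otimes E$. Thus $L=S\cap H$ is an ${\rm SL}_2(\OO)$-stable lattice in $S$, and $L/\varpi_EL$ embeds into $Y^i$.

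As a representation of ${\rm SL}_2(\OO)$, we identify $S$ with the space of functions on $F^2$ spanned by the monomials
$$\prod_j\sigma_j(x)^{a_j}\sigma_j(y)^{m_j-a_j},\qquad0\le a_j\le m_j,$$
where $(u_\alpha(t)g)(x,y)=g(x,y+tx)$. The form $\epsilon(g)=g(1,0)$ is the projection onto the highest weight line. We scale the identification so that $\epsilon(L)=\OO_E$.

On Lie algebra cohomology, $\res$ kills the classes whose weights involve $\alpha$ in their difference from the $\mu_j$. So $\res$ vanishes on the kernel of $\epsilon$ in $S$. As $H'$ is torsion free, it also vanishes on the kernel of $\epsilon$ in $L$. Therefore the map $L/\varpi_EL\to H^i(\N_D,V_D)$ factors through the reduction of $\epsilon$.\medskip

{\it Step 3.} Consider the $g\in L/\varpi_EL$ with $\epsilon(ug)=0$ for all $u\in\N_\alpha$. They form an $\N_\alpha$-submodule, and its invariants vanish by Step 2 and (\ref{inj}). So this submodule is zero. This means that
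$$L=\{g\in S\ :\ g(1,t)\in\OO_E\mbox{ for all }t\in\OO\}.$$
As $L$ is stable under ${\rm SL}_2(\OO)$, every $g\in L$ also satisfies $g(0,1)\in\OO_E$.

Suppose that $(l_j)$ satisfies the congruence and is different from $0$ and from $(m_j)$. Put
$$g(x,y)=\varpi_E^{-1}\prod_j\sigma_j(y)^{m_j-l_j}\cdot\Big(\prod_j\sigma_j(y)^{l_j}-\prod_j\sigma_j(x)^{l_j}\Big).$$
At $(1,t)$ the bracket is divisible by $\varpi_E$ if $t$ is a unit, and the product in front of it is divisible by $\varpi_E$ if $t\in\varpi\OO$. So $g\in L$. But $g(0,1)=\varpi_E^{-1}$, a contradiction.

For the last assertion, if $m_j\ge q$ take $l_j=q-1$ and all other entries zero.\hfill$\Box$\medskip

{\sc Proof of Theorem \ref{thmB}(c):} Modulo the maximal ideal of $R$, the pair $(\HH,\Pi)$ comes from ${\mathbb F}_p$ by base change. So by Lemma \ref{center} and Theorem \ref{thmA}, both flatness and (F) imply (C) for $V=k$. Passing to a Levi subgroup, we may assume that $\Phi$ is irreducible.

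Let $\alpha$ be a shortest simple root. Let $w^{-1}$ be the product of the other simple reflections, applied in order of increasing distance from $\alpha$ in the Dynkin diagram. Then
\begin{gather}w^{-1}\alpha^\vee=\sum_{\beta\in\Delta}\frac{|\beta|^2}{|\alpha|^2}\,\beta^\vee,\label{cox}\end{gather}
so that $\langle\rho,w^{-1}\alpha^\vee\rangle=\eta$. Apply Proposition \ref{lattice} with $w_j=w$ for one $j$ and $w_j=1$ for the others. It gives $\eta\le q$.\hfill$\Box$\medskip

{\sc Proof of Theorem \ref{thmC}(b), (c), (d):} If $\Pi$ is flat, then (C) holds. In type $A$ the coroot (\ref{cox}) is the highest coroot $\theta^\vee$. So Proposition \ref{lattice} gives $\langle\mu_j+\rho,\theta^\vee\rangle\le q$. For $q=p$, this and part (a) prove (b).

Part (d) and the first assertion of (c) are Proposition \ref{degone}. Finally, let $\mu$ be dominant, $p$-regular and outside the bottom alcove. Reflect $\mu$, for the dot action, in a wall of its alcove which separates it from the bottom alcove. The result is a dominant weight $\mu'<\mu$, and $L(\mu')$ is a composition factor of $\nabla(\mu)$ by \cite[II.7.18]{jan}. This proves the second assertion of (c).\hfill$\Box$\medskip

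Using two embeddings at once gives a stronger bound when $f>1$.

\begin{kor}\label{twosided} Let $G={\rm GL}_n(F)$ and $V=k$. If $\Pi$ is flat, then $n\le p^{\lfloor f/2\rfloor}+p^{\lceil f/2\rceil}$.
\end{kor}

{\sc Proof:} For $f=1$ this is Theorem \ref{thmB}(c). Otherwise put $j=\lfloor f/2\rfloor$ and suppose that $n>p^j+p^{f-j}$. Let $\alpha$ be the $p^j$-th simple root. Form $w_0$ from the reflections to the left of $\alpha$ and $w_j$ from those to its right, ordered as above, and take the identity for the remaining indices. Then $m_0=p^j-1$ and $m_j=n-1-p^j\ge p^{f-j}$. The choice $l_0=p^j-1$, $l_j=p^{f-j}-1$ contradicts Proposition \ref{lattice}.\hfill$\Box$\medskip

{\it Remark:} This bound is attained if $f=1$. We do not know whether it is attained if $f>1$.

\section{Integral structures in unramified principal series}\label{sec7}

Let $E/\Qp$ be finite, and let $\HH_{\OO_E}\subset\HH_E$ be the spherical Hecke algebras with trivial coefficients. Let $P$ be an unramified smooth principal series representation of $G$ over $E$. The algebra $\HH_E$ acts on the line $P^K$ through a character $\chi_P$, and Frobenius reciprocity gives a map $M_{\chi_P}(E)\to P$. This map is bijective for sufficiently general $P$; see \cite[Section 9]{gk}. The following extends \cite[Theorem 9.1(1)]{gk}, where $F=\Qp$ and $p\ge h-1$.

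\begin{satz} Suppose that $G$ and $F$ satisfy the hypothesis of Theorem \ref{thmB}(a) or (b); for example, $F$ is arbitrary and $p\ge h-1$. If a character $\chi:\HH_E\to E$ maps $\HH_{\OO_E}$ into $\OO_E$, then $M_\chi(E)$ admits a $G$-invariant norm. In particular $P$ admits such a norm if $\chi_P(\HH_{\OO_E})\subset\OO_E$ and the map $M_{\chi_P}(E)\to P$ is bijective.
\end{satz}

{\sc Proof:} By Theorem \ref{thmB} with $R=B=\OO_E$, the module $M_\chi(\OO_E)$ is free. It is therefore a $G$-stable lattice in $M_\chi(E)=M_\chi(\OO_E)\otimes E$ which contains no $E$-line. Its gauge is the required norm.\hfill$\Box$

\end{document}
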